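\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\PP}{\mathbb P}
\newcommand{\calo}{\mathcal O}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title[Rigidity of morphisms to homogeneous spaces]{On the rigidity of morphisms to Grassmannians and other homogeneous spaces in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Paranjape and Srinivas \cite{PS} determined the finite self maps of projective homogeneous spaces in characteristic $0$. If $G$ is simple and $G/P$ is not a projective space, these maps are automorphisms. Ramadoss \cite{R} approached such statements through characteristic classes. Let $G(r,n)$ be the Grassmannian of rank $r$ quotients of an $n$-dimensional space, with universal quotient $Q$. Using the big Chern classes, he proved that in characteristic $0$ no morphism $G(r,n)\to G(r,M)$ pulls $[Q]$ back to $\psi^m[Q]$ when $r\ge2$, $n\ge 2r+1$ and $m\geq 2$. Here $\psi^m$ is the Adams operation.

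Both results belong to one question: to what extent is a morphism to a homogeneous space determined by its effect on cohomology? Over $\mathbb C$, Hwang and Mok \cite{HM2} gave a local answer. A surjection onto a $G/P$ of Picard number one, other than a projective space, can be deformed only by automorphisms of the target. In characteristic $p$, Kawakami and Totaro \cite{KT} obtained restrictions on endomorphisms of degree prime to $p$. These methods rest on differentials, which degenerate when a morphism is inseparable.

In this paper we give a global answer for groups of type $A$, $D$ and $E$. It holds for every source variety and in every characteristic, with no separability assumption.

Let $K$ be an algebraically closed field. Varieties are reduced and irreducible, and parabolic subgroups are reduced. If $K$ has characteristic $p>0$, let $F$ be the Frobenius endomorphism of $G/P$ given by its split form over $\mathbb F_p$. It is bijective on $K$-points, so $F^e$ is defined on $K$-points for all $e\in\mathbb Z$. In characteristic $0$ we put $p=1$ and $F=\mathrm{id}$, and always take $e=0$.

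\begin{theorem}\label{main}
Let $G$ be a simple group of type $A$, $D$ or $E$, and suppose that $X=G/P$ is not a projective space. Let $Y$ be a projective variety and let $f,g:Y\to X$ be morphisms, with $f$ surjective. Suppose that there is a rational number $q>0$ such that
\begin{equation}\label{hyp}
g_*[A]=q^{\dim A}\,f_*[A]\quad\text{in }\CH_*(X)\otimes\mathbb Q
\end{equation}
for every subvariety $A\subset Y$. Then $q=p^e$ for some $e\in\mathbb Z$, and
\[
g=\gamma\circ F^e\circ f\qquad\text{for some }\gamma\in\Aut(X).
\]
In particular, two homotopic surjective morphisms from a complex projective variety to $X$ differ by an automorphism of $X$.
\end{theorem}

For Picard number one, this extends the theorem of Paranjape and Srinivas to inseparable maps.

\begin{theorem}\label{endo}
Let $X$ be as in Theorem \ref{main}, of Picard number one. Every nonconstant morphism $X\to X$ has the form $\gamma\circ F^e$ with $\gamma\in\Aut(X)$ and $e\geq0$.
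\end{theorem}

It also settles Ramadoss's question on Adams operations in every characteristic, and over every variety that dominates the Grassmannian.

\begin{theorem}\label{adams}
Let $2\le r\le n-2$, let $f:Y\to G(r,n)$ be a surjective morphism from a projective variety, and let $m\geq1$ be an integer. Let $E$ be a globally generated bundle of rank $r$ on $Y$ such that $c_i(E)$ is numerically equivalent to $m^ic_i(f^*Q)$ for all $i$. Then $m=p^e$ and $E\cong f^*(F^e)^*Q$.

In particular, for $M\geq n$, a morphism $G(r,n)\to G(r,M)$ pulling $[Q]$ back to $\psi^m[Q]$ exists if and only if $m$ is a power of $p$.
\end{theorem}

Another consequence of Theorem \ref{main} is that no projective toric variety and no abelian variety maps onto $X$, even inseparably (Corollary \ref{notoric}). Over $\mathbb C$ this was known \cite{HM1,OW}. There we can say much more, by treating morphisms that are not dominant. Call a normal projective variety \emph{semiabelic} if a semiabelian variety acts on it with a dense orbit. Projective toric varieties and abelian varieties are examples.

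\begin{theorem}\label{toric}
Let $Y$ be a complex semiabelic variety.
\begin{enumerate}
\item The image of any morphism $Y\to G(r,n)$ has dimension at most $n-1$. This bound is attained whenever $0<r<n$.
\item The image of any morphism from $Y$ to the variety $\Fl_n$ of complete flags in $\mathbb C^n$ has dimension at most $n\log_2n$.
\end{enumerate}
\end{theorem}

When $Y$ is a projective space, the bound in (1) is Tango's theorem \cite{T}, which follows from the cohomology ring. For general toric varieties there is no topological obstruction. Indeed, Bott--Samelson varieties are diffeomorphic to toric varieties \cite{GK}, so some smooth toric variety has a continuous map of degree one onto $G(r,n)$. When $n$ is a power of $2$, the bound in (2) is optimal up to a factor $2$, because $\Fl_n$ contains a toric Richardson variety of dimension $\frac12n\log_2n$ \cite{ELPSW,GKS}.

The proof of Theorem \ref{main} begins by showing that certain subvarieties with the class of a linear space are linear. Over $\mathbb C$, statements of this kind are known as Schur rigidity; see Bryant \cite{B}, Hong and Mok \cite{HoM}, and Ding and Li \cite{DL}. We give a direct argument that works in every characteristic. The passage from linear spaces to automorphisms is in the spirit of Chow \cite{C}. The proof of Theorem \ref{toric} adapts an idea of Hwang and Mok \cite{HM1}, who used constant conormal vectors along curves in abelian varieties.

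Some restriction on $X$ is needed: Theorem \ref{main} is false for projective spaces and for odd-dimensional quadrics. We do not treat the remaining spaces of types $B$, $C$, $F$ and $G$. Also, Ramadoss shows in characteristic $0$, for $n\geq2r+1$, that $\psi^m[Q]$ is not the class of any vector bundle, whereas Theorem \ref{adams} concerns globally generated bundles.

\section{About lines and linear spaces on $G/P$}

\subsection{Notation and standard facts}

Until Section \ref{higher}, $P$ is a maximal parabolic subgroup of a simple simply connected group $G$ of type $A$, $D$ or $E$, and $X=G/P$ is not a projective space.

Fix a maximal torus and a Borel subgroup $T\subset B\subset P$. Let $\alpha$ be the simple root defining $P$, and let $\lambda$ be the corresponding fundamental weight. Let $W_P$ be the subgroup of the Weyl group $W$ generated by the simple reflections other than $s_\alpha$. Roots are normalized by $\langle\rho,\rho\rangle=2$. We write $\rho'\le\rho$ if $\rho-\rho'$ is a sum of simple roots.

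Put $V=H^0(X,\calo(1))^*$. We view $X$ in the projective space of lines in $V$, as the orbit of the highest weight line $o$. The closure of the orbit of $o$ under the root subgroup $U_{-\alpha}$ is a line. Its $G$-translates will be called \emph{standard lines}.

We use the following facts, all valid in any characteristic.
\begin{enumerate}
\item[(a)] The Schubert classes form a basis of $\CH_*(X)$, the intersection pairing is perfect, and $G$ acts trivially on $\CH_*(X)$. A general translate of one subvariety meets another properly \cite{K}.
\item[(b)] $X$ is an intersection of quadrics \cite{Ra}.
\item[(c)] If $Z$ is a variety and $Z\to\PP^r$ is surjective, the inverse image of a general linear subspace of positive dimension is irreducible \cite[Th\'eor\`eme 6.10]{J}.
\item[(d)] $X$ has no nontrivial connected finite \'etale cover, since it is smooth, projective and rational \cite[XI, 1.2]{SGA}.
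\end{enumerate}

Call two points of $X$ \emph{collinear} if their linear span lies in $X$. By (b), this means that they are orthogonal for the polar form of every quadric containing $X$. Hence collinearity is a closed condition, and a set of pairwise collinear points spans a linear space contained in $X$.

\subsection{Basic idea of the proofs}

Regard the image $Z$ of $(f,g)$ as a multivalued map from $X$ to $X$. By \eqref{hyp}, it takes a linear space to subvarieties whose classes are multiples of the class of that space.

The variety $X$ contains even-dimensional quadrics, and these have two families of maximal linear spaces with different classes. We use this to show that $Z$ takes such linear spaces to linear spaces. The main point is that a certain function along a complete curve must be constant (Lemma \ref{quadric}). The fundamental theorem of projective geometry then shows that each branch of $Z$ over a standard line is a projective map composed with a power of Frobenius. A ramification argument shows that $Z$ has only one branch.

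The proof of Theorem \ref{toric} uses a similar constant function along inverse images of sub-Grassmannians.

\subsection{Roots and tangent vectors to lines}

\begin{lemma}\label{chain}
If $\rho'\le\rho$ are positive roots, there are roots $\rho'=\rho_0,\rho_1,\dots,\rho_t=\rho$ and simple roots $\delta_i$ with $\rho_i=\rho_{i-1}+\delta_i=s_{\delta_i}\rho_{i-1}$.
\end{lemma}

\begin{proof}
Suppose $\nu=\rho-\rho'\neq0$. Since $\langle\nu,\nu\rangle>0$, some simple root $\delta$ occurring in $\nu$ has $\langle\nu,\delta\rangle>0$. Then $\langle\rho,\delta\rangle=1$ or $\langle\rho',\delta\rangle=-1$. Replace $\rho$ by $\rho-\delta$, or $\rho'$ by $\rho'+\delta$, and use induction.
\end{proof}

\begin{lemma}\label{frob}
Let $\Phi:X\to X$ be a nonconstant morphism whose differential kills all tangent vectors to standard lines. Then $p>1$, and $\Phi=\Phi'\circ F$ for a morphism $\Phi'$.
\end{lemma}

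\begin{proof}
Identify the open cell around $o$ with the unipotent radical of the opposite parabolic subgroup. Its Lie algebra $\mathfrak n$ has a basis of root vectors $e_{-\rho}$, $\rho\geq\alpha$. The left invariant vector fields that kill $\Phi^*K(X)$ form a Lie subalgebra of $\mathfrak n$.

If $\alpha$ has coefficient $1$ in $\rho$, then $\rho\in W_P\alpha$ by Lemma \ref{chain}. So the field $e_{-\rho}$ is everywhere tangent to standard lines. The subalgebra generated by these $e_{-\rho}$ is stable under bracket with $e_{-\delta}$ for every simple root $\delta$. The nonzero structure constants are $\pm1$, so this subalgebra is $\mathfrak n$, again by Lemma \ref{chain}.

Thus $d\Phi=0$. It follows that $p>1$ and $\Phi^*K(X)\subset K(X)^p=F^*K(X)$. The image of $(F,\Phi)$ in $X\times X$ is therefore finite and birational over the first factor, so it is the graph of a morphism $\Phi'$.
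\end{proof}

\subsection{Forks and collinearity}

A \emph{fork} is a set of distinct simple roots
\[
J=\{\alpha_1,\dots,\alpha_j,\beta^+,\beta^-\},\qquad j\geq1,\quad \alpha_1=\alpha,
\]
such that $\alpha_1,\dots,\alpha_j$ is a path in the Dynkin diagram and $\beta^+,\beta^-$ are both adjacent to $\alpha_j$. Forks exist, because $\alpha$ is not an end of a diagram of type $A$. For a Grassmannian there is just one, and it has $j=1$.

Put $r=j+1$. A fork is a diagram of type $D_{r+1}$, where $D_3=A_3$. In the usual coordinates,
\[
\alpha_i=\epsilon_{i-1}-\epsilon_i,\qquad\beta^\pm=\epsilon_{r-1}\mp\epsilon_r.
\]
Its highest root is
\[
\rho_J=\epsilon_0+\epsilon_1=\alpha_1+2(\alpha_2+\dots+\alpha_j)+\beta^++\beta^-.
\]

Let $V_J$ be the sum of the weight spaces of $V$ with weights in $\lambda+\mathbb ZJ$. It is the vector representation of the subgroup of type $D_{r+1}$, with weights $\pm\epsilon_0,\dots,\pm\epsilon_r$, and $o$ has weight $\epsilon_0$. Let $x_i$ and $y_i$ be the coordinates on the weight spaces $\epsilon_i$ and $-\epsilon_i$, extended by zero on all other weight spaces of $V$. After scaling these coordinates we have
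\begin{equation}\label{quad}
x_0y_0+\dots+x_ry_r=0\quad\text{on }X.
\end{equation}
Indeed, the equation holds on the orbit of $o$ under the Levi subgroup of $J$. The negative root subgroups outside this Levi subgroup preserve the $x_i$ and $y_i$. So the equation holds on the open cell.

Let $b_J$ be the polar form of \eqref{quad}. Its vanishing at a pair of points of $X$ is well defined.

Let $\Pi_J^\pm\subset X$ be the linear space spanned by the weights $\epsilon_0,\dots,\epsilon_{r-1},\pm\epsilon_r$. These are two distinct Schubert varieties of dimension $r\ge 2$, so their classes are not proportional. They meet in a hyperplane of each. The stabilizer of each in $G$ induces its full projective linear group, so all their lines are standard.

\begin{lemma}\label{collinear}
Let $a,a'\in X$. If $b_J(ha,ha')=0$ for every fork $J$ and every $h\in G$, then $a$ and $a'$ are collinear.
\end{lemma}

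\begin{proof}
For $\mu\in W\lambda$, let $[\mu]\in X$ be the corresponding $T$-fixed point, and let $X_\mu$ be the closure of its $B$-orbit. By the Bruhat decomposition we may assume $a=o$ and $a'=[\mu]$. The set of points that satisfy the hypothesis together with $o$ is closed and $B$-stable. So it contains $X_\mu$.

Call $\nu\mapsto s_\delta\nu$ a \emph{step} if $\delta$ is simple and $\langle\nu,\delta\rangle>0$. In that case $X_{s_\delta\nu}$ contains $X_\nu$ and is stable under $s_\delta$. The weight $\mu$ is reached from $\lambda$ by a sequence of steps, and the first step, if there is one, uses $\alpha$. If $\alpha$ is used at most once, then $\mu=\lambda$ or $\mu\in W_Ps_\alpha\lambda$. In both cases $[\mu]$ is collinear with $o$.

Suppose that $\alpha$ is used at least twice. Just before its second use, the weight is $\lambda-\rho$ with $\rho\in W_P\alpha$ and $\langle\rho,\alpha\rangle\le0$. We claim that $\rho\geq\rho_J$ for some fork $J$.

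To see this, we build a path $\alpha_1=\alpha,\alpha_2,\dots$ in the support of $\rho$. Let $n_i$ be the coefficient of $\alpha_i$ in $\rho$, so $n_1=1$. Suppose that $\alpha_1,\dots,\alpha_i$ have been chosen, that $n_2,\dots,n_i\geq2$, and that $\alpha_1,\dots,\alpha_{i-1}$ have no neighbours in the support outside this path. If $\alpha_i$ has two further neighbours in the support, the claim holds. Otherwise let $n_{i+1}$ be the coefficient of its one further neighbour $\alpha_{i+1}$ in the support, or $0$ if there is none. Then
\[
\langle\rho,\alpha_1+\dots+\alpha_i\rangle=1+n_i-n_{i+1}.
\]
For $i=1$ the left side is at most $0$. For $i\geq2$ it is at most $1$, being the product of two distinct roots. In both cases $n_{i+1}\geq2$, and the path continues. The diagram is finite, so the claim follows.

By Lemma \ref{chain}, a sequence of steps leads from $\lambda-\rho_J$ to $\lambda-\rho$. Therefore $X_{s_\alpha(\lambda-\rho)}$, which lies in $X_\mu$, contains $s_\alpha[\lambda-\rho_J]$. This is the point of weight $-\epsilon_0$ in $V_J$. It is not orthogonal to $o$ for $b_J$, which is a contradiction.
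\end{proof}

\section{Subvarieties with the class of a linear space}

\begin{lemma}\label{quadric}
Let $A$ be a projective variety of dimension $r\geq2$. Let $x_0,\dots,x_r$ and $y_0,\dots,y_r$ be sections of a line bundle on $A$ with $\sum x_iy_i=0$. Suppose that the $x_i$ have no common zero and define a finite morphism $x:A\to\PP^r$. Then
\[
\sum_i\bigl(x_i(z)y_i(z')+x_i(z')y_i(z)\bigr)=0\qquad\text{for all }z,z'\in A.
\]
\end{lemma}

\begin{proof}
It suffices to treat a general pair $z,z'$. By (c), the reduced inverse image $C$ of the line through $x(z)$ and $x(z')$ is an irreducible curve. Let the vectors $a,b\in K^{r+1}$ span that line. On $C$ we can write $x=ua+vb$, where $u$ and $v$ are sections without common zero. The relation becomes $u\,(a\cdot y)+v\,(b\cdot y)=0$. Hence
\[
c=\frac{a\cdot y}{v}=-\frac{b\cdot y}{u}
\]
is a regular function on $C$, and so it is constant. We obtain
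\[
x(z)\cdot y(z')=c\,\bigl(u(z)v(z')-v(z)u(z')\bigr),
\]
which changes sign when $z$ and $z'$ are exchanged.
\end{proof}

\begin{lemma}\label{class}
Let $J$ be a fork, and let $A\subset X$ be a subvariety whose class is a multiple of $[\Pi_J^+]$. Then $b_J(ha,ha')=0$ for all $a,a'\in A$ and all $h\in G$.
\end{lemma}

\begin{proof}
The closed set $N=X\cap\{x_0=\dots=x_r=0\}$ is disjoint from $\Pi_J^+$. So $[N']\cdot[A]=0$ for every irreducible component $N'$ of $N$. For general $h$, the variety $hA$ meets each $N'$ properly. A nonempty proper intersection has positive degree, so $hA\cap N=\emptyset$.

Since $\calo(1)$ is ample, the $x_i$ then define a finite morphism $hA\to\PP^r$. Lemma \ref{quadric} and \eqref{quad} give the assertion for general $h$, and therefore for all $h$.
\end{proof}

\section{Two lemmas on finite correspondences}

Let $\pi:Z\to X'$ be a finite surjective morphism of varieties, with $X'$ normal. A \emph{lift} of a subvariety $A\subset X'$ is a subvariety of $Z$ that maps onto $A$. By the going-down theorem, the lifts of $A$ are exactly the irreducible components of $\pi^{-1}(A)$. Thus, if $A\subset A'$, every lift of $A$ lies in a lift of $A'$. For a subvariety of a product, lifts are taken with respect to the first projection.

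\begin{lemma}\label{proj}
Let $1\le d<r$, and let $Z\subset\PP^r\times\PP^r$ be a subvariety whose projections $\pr_1,\pr_2$ are finite and surjective. Suppose that $\pr_2$ maps every lift of a $d$-plane onto a $d$-plane. Then the set of $K$-points of $Z$ is the graph of $\gamma\circ F^e$ for some $\gamma\in PGL_{r+1}(K)$ and $e\in\mathbb Z$.
\end{lemma}

\begin{proof}
Consider the pairs of $d$-planes $(L,L')$ with $\dim Z\cap(L\times L')=d$. They form a closed set, whose two projections to the Grassmannian have finite fibres. The first projection is onto by hypothesis, so some component maps onto both factors. For a general pair in this component, $\pr_1^{-1}L$ and $\pr_2^{-1}L'$ are irreducible by (c). They share a subset of dimension $d$, so they are equal.

In particular, $\pr_2^{-1}L'$ is a union of fibres of $\pr_1$ for general $L'$. Let $z\in Z$ be general, and suppose $\pr_1z'=\pr_1z$. Then a general $d$-plane through $\pr_2z$ contains $\pr_2z'$, and so $z'=z$. Thus $\pr_1$ is generically injective. It is finite with normal target, so it is bijective. The same argument applies to $\pr_2$.

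The bijection $\phi=\pr_2\circ\pr_1^{-1}$ is a homeomorphism that takes $d$-planes onto $d$-planes. Lines are intersections of $d$-planes, so it takes lines onto lines. By the fundamental theorem of projective geometry \cite[Chapter II]{A}, we have $\phi=\gamma\circ\sigma$, where $\gamma$ is projective linear and $\sigma$ is a field automorphism of $K$ acting on the coordinates.

The graph of $\sigma$ is an irreducible closed curve in $\mathbb A^2$ through the origin. Its intersection with $\mathbb G_m^2$ is a subgroup. It therefore has the form $\{(t^a,t^b)\}$ with $a,b$ coprime positive integers. Both projections are injective, so $a$ and $b$ are powers of $p$. Hence $\sigma(t)=t^{p^e}$.
\end{proof}

\begin{lemma}\label{split}
Let $Z\to X$ be a finite surjective morphism from a variety. Suppose that every lift of every standard line maps injectively to $X$. Then $K(Z)$ is purely inseparable over $K(X)$.
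\end{lemma}

\begin{proof}
Let $Z'$ be the normalization of $X$ in the separable closure of $K(X)$ in $K(Z)$, and let $d$ be its degree over $X$. Over a dense open subset of $X$, the variety $Z'$ is \'etale and homeomorphic to $Z$. So a general standard line has exactly $d$ lifts to $Z'$.

Let $P'$ be the reduced stabilizer of the line $\overline{U_{-\alpha}o}$. Then $M=G/P'$ parametrizes standard lines, and $I=G/(P\cap P')$ parametrizes standard lines with a marked point. The projections $I\to X$ and $I\to M$ are smooth with irreducible fibres. So $Z'_I=Z'\times_XI$ is a normal variety, finite of degree $d$ over $I$.

The general fibre of $Z'_I\to M$ has $d$ irreducible components. Hence the separable closure of $K(M)$ in $K(Z'_I)$ has degree $d$ over $K(M)$. Let $M'$ be the normalization of $M$ in this field. Then $M'\times_MI$ is also a normal variety, finite of degree $d$ over $I$, and its function field lies in $K(Z'_I)$. Therefore
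\[
Z'\times_XI\;\cong\;M'\times_MI\qquad\text{over }I.
\]

Consequently, for $(x,\ell)\in I$, the cover $Z'\to X$ is \'etale over $x$ if and only if $M'\to M$ is \'etale over $\ell$. So the branch locus of $Z'\to X$ contains every standard line that meets it. Any two points of $X$ are joined by a chain of standard lines, because $P$ and $P'$ generate $G$. The branch locus is not all of $X$, so it is empty. By (d), $d=1$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{endo}}

Let $f$ and $g$ satisfy \eqref{hyp}, and let $Z\subset X\times X$ be the image of $(f,g)$. Every subvariety of $Z$ is the image of a subvariety of $Y$ of the same dimension. Hence
\begin{equation}\label{hypZ}
\pr_{2*}[A]=q^{\dim A}\,\pr_{1*}[A]\qquad\text{for every subvariety }A\subset Z.
\end{equation}
A curve in $Z$ contracted by one projection would be contracted by both, which is impossible. So both projections are finite. The first is surjective, and therefore so is the second. These remarks hold for any parabolic subgroup $P$.

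\subsection{The correspondence preserves linear spaces}

\begin{prop}\label{lines}
We have $q=p^e$ for some $e\in\mathbb Z$. Every lift to $Z$ of a standard line $\ell$ is the graph of a bijection from $\ell$ onto a line, given in suitable coordinates by $t\mapsto t^{p^e}$.
\end{prop}

\begin{proof}
\emph{Step 1. If $C$ is a lift of a standard line $\ell$, the points of $\pr_2C$ are pairwise collinear.}

For each fork $J$, the line $\ell$ lies in a translate of $\Pi_J^+$. So $C$ lies in a lift of that translate. By \eqref{hypZ}, the image of this lift under $\pr_2$ has class a multiple of $[\Pi_J^+]$. Now apply Lemmas \ref{class} and \ref{collinear}.

\emph{Step 2. If $A$ is a lift of a translate of $\Pi_J^+$ or $\Pi_J^-$, the linear span of $\pr_2A$ lies in $X$.}

By (c), two general points of $A$ lie on a common lift of a standard line. Their images are collinear by Step 1. Collinearity is closed, so all points of $\pr_2A$ are pairwise collinear.

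\emph{Step 3.} Fix a fork $J$, a translate $\Pi\cong\PP^r$ of $\Pi_J^+$, and a lift $A$ of $\Pi$. Let $H\subset\Pi$ be a hyperplane and let $D\subset A$ be a lift of $H$. \emph{Then $\pr_2D$ is a linear space.}

There is a translate of $\Pi_J^-$ containing $H$, and it has a lift $A'$ containing $D$. Let $L$ and $L'$ be the spans of $\pr_2A$ and $\pr_2A'$. Both lie in $X$ by Step 2.

Suppose that $L\cap L'$ contains an $r$-plane. Its class is then proportional to $[\pr_2A]$, since both lie in $L$. Likewise it is proportional to $[\pr_2A']$. By \eqref{hypZ}, the classes $[\Pi_J^+]$ and $[\Pi_J^-]$ would be proportional, which is false. So $\dim(L\cap L')\le r-1$. But $\pr_2D$ has dimension $r-1$ and lies in $L\cap L'$. Hence $\pr_2D=L\cap L'$.

\emph{Step 4.} By (c), two general points of $A$ lie on a common lift of a hyperplane of $\Pi$. By Step 3, the variety $\pr_2A$ contains the line through two of its general points. So it is a linear space, of dimension $r$.

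Lemma \ref{proj}, with $d=r-1$, now applies to $A\subset\Pi\times\pr_2A$. Thus $A$ is the graph of a projective isomorphism composed with some $F^e$. Applying \eqref{hypZ} to a curve in $A$ gives $q=p^e$. Every lift of a standard line lies in such an $A$, so the proposition follows.
\end{proof}

\subsection{Theorem \ref{main} for Picard number one}

By Proposition \ref{lines} and Lemma \ref{split}, $K(Z)$ is purely inseparable over $\pr_1^*K(X)$.

The morphism $F$ acts by $p^i$ on $\CH_i(X)$, and conjugation by $F$ preserves $\Aut(X)$. So we may replace $g$ by $F^a\circ g$ and $q$ by $p^aq$, for any $a\geq0$. For large $a$, this makes $\pr_1:Z\to X$ birational. It is also finite, so it is an isomorphism. Thus $g=\Phi\circ f$ for a morphism $\Phi:X\to X$ that acts by $p^{ei}$ on $\CH_i(X)$. Here $e\geq0$.

We show by induction on $e$ that $\Phi=\gamma\circ F^e$. If $e=0$, then $\Phi^*\calo(1)\cong\calo(1)$. So $\Phi$ is finite of degree one, and it is an automorphism.

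If $e>0$, Proposition \ref{lines} applied to the pair $(\mathrm{id},\Phi)$ shows that $d\Phi$ kills the tangent vectors to standard lines. By Lemma \ref{frob}, $\Phi=\Phi'\circ F$. The morphism $\Phi'$ acts by $p^{(e-1)i}$ on $\CH_i(X)$, and the induction hypothesis applies to it. \qed

\medskip
\noindent\emph{Remark.} This proof uses \eqref{hyp} only for curves and for subvarieties of the dimensions of the $\Pi_J^\pm$. For a Grassmannian these are curves and surfaces. So a surjection $f$ onto $G(r,n)$, with $2\le r\le n-2$, is determined up to automorphism by the numerical classes of $c_1(f^*Q)$ and $c_2(f^*Q)$.

\subsection{Theorem \ref{main} for higher Picard number}\label{higher}

Suppose now that $P$ is not maximal. Let $\pi_i:X\to X_i$ be the projections given by the maximal parabolic subgroups containing $P$. Together they embed $X$ in $\prod X_i$. Each pair $(\pi_if,\pi_ig)$ satisfies \eqref{hyp}, so its image $Z_i\subset X_i\times X_i$ is finite over both factors.

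We claim that $Z_i$ is the graph of $\gamma_i\circ F^e$, with $\gamma_i\in\Aut(X_i)$ and $q=p^e$. This has been proved unless $X_i$ is a projective space $\PP^r$. In that case $G$ has type $A_r$. Choose $j\neq i$. Then $X_j$ is the variety of $d$-planes in $\PP^r$ for some $d$ with $1\le d<r$.

Form $Z_i\times_{X_i}X$ using the first projection of $Z_i$. It is irreducible of dimension $\dim X$. The natural map to it from $Z$ is finite, and hence surjective.

Let $L$ be a $d$-plane, and let $(a,a')\in Z_i$ with $a\in L$. Choose $x\in X$ with $\pi_ix=a$ and $\pi_jx=L$. By this surjectivity there is a point $(x,x')\in Z$ with $\pi_ix'=a'$. So $a'$ lies on the $d$-plane $L'=\pi_jx'$, and $(L,L')\in Z_j$. For a given $L$ there are only finitely many such $L'$. Therefore every lift of $L$ to $Z_i$ maps onto a $d$-plane. Lemma \ref{proj} shows that $Z_i$ is the graph of some $\gamma_i\circ F^e$, and \eqref{hypZ} for a curve gives $q=p^e$. This proves the claim.

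We now have $g=(\prod\gamma_i)\circ F^e\circ f$. Both $g$ and $F^e\circ f$ have image $X$. So $\prod\gamma_i$ restricts to an automorphism of $X$. This completes the proof of Theorem \ref{main}. \qed

\begin{cor}\label{notoric}
No projective toric variety and no abelian variety admits a surjective morphism to a variety $X$ as in Theorem \ref{main}.
\end{cor}

\begin{proof}
Choose $m\geq2$ prime to $p$, and let $\phi$ be the $m$-th power map of the variety $Y$ in question. On $i$-cycles modulo numerical equivalence, $\phi$ acts by $m^i$ in the toric case and by $m^{2i}$ in the abelian case. If $f:Y\to X$ were surjective, Theorem \ref{main} applied to $f$ and $f\circ\phi$ would show that $m$ or $m^2$ is a power of $p$.
\end{proof}

\subsection{Proof of Theorem \ref{endo}}

Let $\Phi:X\to X$ be nonconstant. It is finite and surjective, since $X$ has Picard number one. For $h\in G$, the morphisms $\Phi$ and $\Phi\circ h$ act in the same way on cycles. By Theorem \ref{main}, $\Phi\circ h=\gamma_h\circ\Phi$ for some automorphism $\gamma_h$. Hence $G$ permutes the kernels of $d\Phi$ at the points of $X$.

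If these kernels are zero, $\Phi$ is \'etale, and so it is an automorphism by (d).

Otherwise the kernel at $o$ is a nonzero $P$-submodule of $\mathfrak g/\mathfrak p$. It contains a root vector $e_{-\rho}$ with $\rho\geq\alpha$. Bracketing with simple root vectors along a chain from Lemma \ref{chain}, we see that it contains $e_{-\alpha}$. So $d\Phi$ kills all tangent vectors to standard lines. By Lemma \ref{frob}, $p>1$ and $\Phi=\Phi'\circ F$. The theorem follows by induction on the degree. \qed

\section{Proof of Theorem \ref{adams}}

Let $\pi:\PP(E)\to Y$ be the bundle of rank one quotients of $E$, and let $\xi$ be the class of its tautological line bundle. The Segre classes $s_i(Q)$ vanish for $i>n-r$. They are homogeneous polynomials in the Chern classes, so $s_i(E)$ is numerically trivial for $i>n-r$.

The group $\CH_n(\PP(E))$ is generated by the classes $\xi^a\cap\pi^*z$ with $0\le a<r$ and $\dim z=n+a-r+1$. The degree of $\xi^n$ on such a class is, up to sign, the degree of $s_{n+a-r+1}(E)\cap z$. This is zero. Hence the morphism from $\PP(E)$ defined by $H^0(Y,E)$ has image of dimension less than $n$. So $n$ general sections generate $E$, and $E=g^*Q$ for a morphism $g:Y\to G(r,n)$.

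The classes $c_i(Q)$ generate the Chow ring of $G(r,n)$, and the intersection pairing is perfect. So $f$ and $g$ satisfy \eqref{hyp} with $q=m$. By Theorem \ref{main}, $m=p^e$ and $g=\gamma\circ F^e\circ f$.

Comparing this with \eqref{hyp}, we see that $\gamma$ acts trivially on cycles. By \cite{C}, an automorphism of $G(r,n)$ either belongs to $PGL_n$ or exchanges the two families of planes. So $\gamma\in PGL_n$, and $\gamma^*Q\cong Q$. Therefore $E\cong f^*(F^e)^*Q$.

For the last assertion, take $f=\mathrm{id}$. A bundle with class $\psi^m[Q]$ has Chern classes $m^ic_i(Q)$, so $m$ must be a power of $p$. Conversely, $(F^e)^*Q$ is generated by $n$ sections and has class $\psi^{p^e}[Q]$. \qed

\section{Morphisms that are not dominant}

In this section $K=\mathbb C$, and a semiabelian variety $A$ acts on the normal projective variety $Y$ with a dense orbit $Y^0$. After dividing by the stabilizer, we may assume that the action on $Y^0$ is free. Let $\mathfrak a$ be the Lie algebra of $A$.

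The group $A$ has only countably many closed connected subgroups. Indeed, the Lie algebra of such a subgroup is spanned by a subgroup of the period lattice of $A$.

\subsection{Proof of Theorem \ref{toric}(1)}

Let $f:Y\to G(r,n)$ be given by an exact sequence
\[
0\to S\to\calo_Y^n\to E\to0.
\]
Each $v\in\mathfrak a$ is a vector field on $Y$. Differentiating sections of $S$ along $v$ and projecting to $E$ defines an $\calo_Y$-linear map $\theta(v):S\to E$. This is the derivative of $f$ along $v$.

Consider the vector bundle
\[
U=\{(y,s,\eta)\;:\;s\in S_y,\ \eta\in E_y^*\}\ \subset\ Y\times\mathbb C^n\times(\mathbb C^n)^*.
\]
It is irreducible of dimension $\dim Y+n$. Its image in $\mathbb C^n\times(\mathbb C^n)^*$ lies in the hypersurface $\eta(s)=0$, of dimension $2n-1$.

By avoiding countably many proper closed subsets, we can choose a point $(y,s,\eta)\in U$ with the following properties.
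\begin{enumerate}
\item[(i)] $y\in Y^0$, and the fibre of $f$ through $y$ has dimension $\dim Y-\dim f(Y)$.
\item[(ii)] If $A'\subset A$ is a closed connected subgroup with Lie algebra $\mathfrak a'$, and $\eta(\theta_y(v)s)=0$ for all $v\in\mathfrak a'$, then $\theta(v)=0$ on $Y$ for all $v\in\mathfrak a'$.
\end{enumerate}

Let $N$ be an irreducible component, through $y$, of the set $\{y'\in Y:(y',s,\eta)\in U\}$. By the theorem on dimensions of fibres,
\begin{equation}\label{dimN}
\dim N\geq\dim Y-n+1.
\end{equation}

For $v\in\mathfrak a$, the function $\eta(\theta(v)s)$ is regular on the complete variety $N$. So it is a constant $\omega(v)$. Identify $Y^0$ with $A$, taking $y$ as the origin, and regard $\omega\in\mathfrak a^*$ as an invariant $1$-form.

The vector $s$ is a constant section of $S|_N$. So $\theta(v)s$ vanishes at every smooth point of $N\cap Y^0$ where $v$ is tangent to $N$. Hence $\omega$ restricts to zero on the smooth locus of $N\cap Y^0$.

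Let $A'$ be the subgroup generated by $N\cap Y^0$. It is closed and connected, and it is the image of a power of $N\cap Y^0$ under an alternating sum map. Invariant forms are additive, so $\omega$ pulls back to zero under this map. By generic smoothness, $\omega$ vanishes on $\mathfrak a'$. By (ii), $f$ is constant on the orbits of $A'$, and hence on $N$.

Now (i) and \eqref{dimN} give $\dim f(Y)\le n-1$. For $0<r<n$, equality holds for the normalized closure of a general orbit of the diagonal torus in $G(r,n)$. \qed

\subsection{Proof of Theorem \ref{toric}(2)}

Let $t(n)$ be the largest dimension of the image of a semiabelic variety in $\Fl_n$. Thus $t(1)=0$.

Given $f:Y\to\Fl_n$, compose it with the projection to $G(r,n)$, where $r=\lfloor n/2\rfloor$. Let $Y\to Y'$ be the Stein factorization of the composite. By part (1), $\dim Y'\le n-1$. By Blanchard's lemma \cite[Proposition 4.2.1]{BSU}, the action of the connected group $A$ descends to $Y'$. Let $A'$ be the identity component of the stabilizer of a point in the dense orbit of $Y'$. Then $\dim A/A'\le n-1$.

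The normalized closure of an $A'$-orbit in $Y^0$ is semiabelic. It maps into a fibre of $\Fl_n\to G(r,n)$, which is $\Fl_r\times\Fl_{n-r}$. So its image has dimension at most $t(r)+t(n-r)$. Computing the rank of $df$ at a general point, we obtain
\[
t(n)\le n-1+t(\lfloor n/2\rfloor)+t(\lceil n/2\rceil).
\]
By induction,
\[
t(n)\le n\lceil\log_2n\rceil-2^{\lceil\log_2n\rceil}+1\le n\log_2n.
\]
This completes the proof. \qed

\subsection{Future problems}

\noindent 1. Theorem \ref{main} fails for a complex quadric $X$ of odd dimension. Take the intersection of two quadrics $u^2=q_1(x)$ and $v^2=q_2(x)$, with $q_1$ and $q_2$ general. Forgetting $v$ or $u$ gives two double covers of $X$ with different fibres. They act in the same way on cycles, because the hyperplane class generates $\CH^*(X)\otimes\mathbb Q$. For simple $G$ in characteristic $0$, does Theorem \ref{main} hold whenever some Betti number of $G/P$ is at least $2$?

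\medskip
\noindent 2. In odd characteristic, does a smooth quadric of odd dimension at least $3$ have nonconstant endomorphisms other than the maps $\gamma\circ F^e$?

\medskip
\noindent 3. Let $Y$ be a complex projective manifold of Picard number one and dimension at least $n$. Do the morphisms $Y\to G(r,n)$ have bounded degree?

\medskip
\noindent 4. Along powers of $2$, the ratio $t(n)/(n\log_2n)$ lies between $\frac12$ and $1$. Does it have a limit, and what is it?

\begin{thebibliography}{99}

\bibitem{A} Artin, E. {\em Geometric Algebra}, Interscience, 1957.

\bibitem{BSU} Brion, M.; Samuel, P.; Uma, V. {\em Lectures on the Structure of Algebraic Groups and Geometric Applications}, Hindustan Book Agency, 2013.

\bibitem{B} Bryant, R. Rigidity and quasi-rigidity of extremal cycles in Hermitian symmetric spaces. arXiv:math/0006186.

\bibitem{C} Chow, W.-L. On the geometry of algebraic homogeneous spaces. {\em Ann. of Math.} 50 (1949), 32--67.

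\bibitem{DL} Ding, C.; Li, Q. Homological rigidity and Schur rigidity of Schubert varieties in rational homogeneous spaces. arXiv:2607.18593.

\bibitem{ELPSW} Ellenberg, J.; Libedinsky, N.; Plaza, D.; Simental, J.; Williamson, G. Bruhat intervals that are large hypercubes. arXiv:2601.01235.

\bibitem{GKS} Gorsky, E.; Kim, S.; Sherman-Bennett, M. Unexpected toric Richardson varieties. arXiv:2603.29260.

\bibitem{GK} Grossberg, M.; Karshon, Y. Bott towers, complete integrability, and the extended character of representations. {\em Duke Math. J.} 76 (1994), 23--58.

\bibitem{SGA} Grothendieck, A. {\em Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{HoM} Hong, J.; Mok, N. Schur rigidity of Schubert varieties in rational homogeneous manifolds of Picard number one. arXiv:2005.01366.

\bibitem{HM1} Hwang, J.-M.; Mok, N. Projective manifolds dominated by abelian varieties. {\em Math. Z.} 238 (2001), 89--100.

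\bibitem{HM2} Hwang, J.-M.; Mok, N. Birationality of the tangent map for minimal rational curves. {\em Asian J. Math.} 8 (2004), 51--63.

\bibitem{J} Jouanolou, J.-P. {\em Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem{KT} Kawakami, T.; Totaro, B. Endomorphisms of varieties and Bott vanishing. {\em J. Algebraic Geom.} 34 (2025).

\bibitem{K} Kleiman, S. The transversality of a general translate. {\em Compositio Math.} 28 (1974), 287--297.

\bibitem{OW} Occhetta, G.; Wi\'sniewski, J. On Euler--Jaczewski sequence and Remmert--Van de Ven problem for toric varieties. {\em Math. Z.} 241 (2002), 35--44.

\bibitem{PS} Paranjape, K. H.; Srinivas, V. Self maps of homogeneous spaces. {\em Invent. Math.} 98 (1989), 425--444.

\bibitem{R} Ramadoss, A. C. On the nonexistence of certain morphisms from Grassmannian to Grassmannian in characteristic $0$. arXiv:math/0501130.

\bibitem{Ra} Ramanathan, A. Equations defining Schubert varieties and Frobenius splitting of diagonals. {\em Publ. Math. IH\'ES} 65 (1987), 61--90.

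\bibitem{T} Tango, H. On $(n-1)$-dimensional projective spaces contained in the Grassmann variety $Gr(n,1)$. {\em J. Math. Kyoto Univ.} 14 (1974), 415--460.

\end{thebibliography}
\end{document}
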